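# Pointed Univalence in Glued Models via Singletons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapulkin and Li proved that, under pointed function extensionality, pointed univalence passes to Artin–Wraith gluings and to finite inverse diagrams. We give a short, self-contained proof, based on one criterion for a section of a Reedy fibration to be anodyne. The gluing functor is no longer required to have a left adjoint.

## Introduction

The univalence axiom allows one to prove a statement about all equivalences of small types by checking it on identity equivalences. In its usual form [UFP13], this induction principle computes only up to a path. Kapulkin and Li [KL25a] introduced *pointed univalence*, for which it computes strictly, together with a similar strengthening of function extensionality.

Their main theorem is the pointed analogue of Shulman's closure results [Shu15]. If a universe category model $\mathbb C$ satisfies both pointed axioms, then so does $\mathbb C^{\mathcal I}$ for every finite inverse category $\mathcal I$. Likewise, both axioms pass to the gluing of two models along a suitable functor $M$. This paper gives a simpler proof of these results.

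Call a fibration with a chosen section a *singleton* if the section lifts against all fibrations. Pointed univalence says that the homotopy isomorphisms out of a given small type form a singleton. Pointed function extensionality says that pushforwards preserve singletons. The proof rests on the following criterion.

> A pointed Reedy fibration is a singleton if and only if its 0-component is a singleton and the fibre of its 1-component over the base point is a singleton.

For each of the two axioms, the relevant fibre is a pushforward of a singleton, as one reads off from its universal property. The matching objects of a singleton are iterated sums of such fibres, which gives the case of inverse diagrams.

The only earlier proof we know is that of [KL25a]. Four of its ingredients disappear.

- It uses a left adjoint to $M$. It therefore proves univalence for diagrams in cocomplete categories first, and then transfers the result back from presheaves. We need neither the adjoint nor the transfer.
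- It invokes Shulman's cube lemma and his lemma on limits of acyclic cofibrations [Shu15, Lemmas 11.7 and 11.8]. The elementary Lemma 2.4 replaces both.
- It carries lifting structures, and their compatibility with reindexing, through each construction. Being a singleton is a property, and uniform lifts are recovered from it once and for all.
- It builds identity types from a transport factorisation for dependent sums. We pull back along an arbitrary retraction.

Several ideas below are not new. For ordinary contractibility, the criterion was used by Coquand, Huber and Sattler to verify univalence in a sconing model [CHS22, Appendix C.1]; see also [Boc23, §6]. Lemmas 2.2–2.4 are forms of standard facts about anodyne maps [GG08], [Shu15, §2], [Shu17, Lemmas 2.3 and 2.4]. The glued universe is Shulman's, pushforwards in gluing categories are described in [FKL24], and extension along a retraction appears in [Uem17]. Proposition 2.6(2) and the isomorphism (5) have counterparts in [KL25a, §4 and §5.7]. Our contribution is the strict form of the criterion and the reduction of the whole theorem to it. We prove everything we need from these sources.

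Section 1 recalls the definitions, and Section 2 restates the pointed axioms in terms of singletons. Section 3 treats gluing (Theorems 3.9–3.11), and Section 4 treats inverse diagrams (Theorem 4.3).

## 1. Background

The definitions in this section are those of [KL25a]. All categories carrying a universe are finitely complete.

### 1.1 Universe Categories

A map $p\colon E\to B$ is *exponentiable* if the pullback functor $p^*$ has a right adjoint $p_*$, the *pushforward*. We use the standard facts that exponentiable maps are stable under pullback [Nie82, Corollary 1.4] and that pushforward commutes with base change. The *polynomial functor* of $p$ is $\mathbf P_p(X)=p_*(E\times X)$. A map $\Gamma\to\mathbf P_p(X)$ is thus a pair of maps $a\colon\Gamma\to B$ and $a^*E\to X$.

**Definition 1.1.** A *universal map* is an exponentiable map $\pi\colon\widetilde{\mathcal U}\to\mathcal U$ with a chosen pullback $\Gamma.A\to\Gamma$ along each $A\colon\Gamma\to\mathcal U$. A *name* for a map $E\to\Gamma$ is such an $A$ together with an isomorphism $E\cong\Gamma.A$ over $\Gamma$. A *fibration* is a map admitting a name.

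An *internal universe* is a second universal map $\pi^{\mathrm s}\colon\widetilde{\mathcal U}^{\mathrm s}\to\mathcal U^{\mathrm s}$ such that $\pi^{\mathrm s}$ and $\mathcal U^{\mathrm s}\to1$ are fibrations. Its pullbacks are the *small* fibrations.

In [KL25a] the last two maps are required to be chosen pullbacks of $\pi$. One arranges this by passing to isomorphic objects.

Every composable pair of fibrations is a base change of a generic pair over $\mathbf P_\pi(\mathcal U)$. A $\Sigma$-type structure is a name for the composite of this pair, and a $\Pi$-type structure is a name for its pushforward. A $\mathsf{Unit}$-type structure is a name for $\mathrm{id}_1$. So these three structures exist exactly when fibrations include the identities, compose, and are closed under pushforward along fibrations.

### 1.2 Lifts and Id-types

**Definition 1.2.** A map $i\colon X\to Y$ is *anodyne* if it has the left lifting property against $\pi$, and hence against all fibrations. Equivalently, for every fibration $F\to Y$, every map $X\to F$ over $Y$ extends along $i$ to a section.

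If $i$ lies over $B$, *uniform lifts* for $i$ over $B$ are solutions to all lifting problems of $B'\times_B i$ against $\pi$, chosen naturally in $B'\in\mathbb C/B$ [KL25b].

The next lemma uses no type formers.

**Lemma 1.3.** *Let $i\colon X\to Y$ be a map between fibrations $x\colon X\to B$ and $y\colon Y\to B$. If every base change $B'\times_B i$ is anodyne, then $i$ has uniform lifts over $B$.*

*Proof.* A map $B'\to B$ together with a lifting problem of $B'\times_B i$ against $\pi$ is the same as a map from $B'$ to
$$Q=\mathbf P_x(\widetilde{\mathcal U})\times_{\mathbf P_x(\mathcal U)}\mathbf P_y(\mathcal U).$$
Solve the problem classified by $\mathrm{id}_Q$, and solve all the others by restricting this solution. ∎

**Definition 1.4.** A *pre-$\mathsf{Id}$-type structure* is a factorisation of the diagonal of $\pi$ as a map $\mathsf{refl}$ followed by a named fibration. By base change, each named fibration $E\to\Gamma$ acquires a factorisation
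$$E\xrightarrow{\ \mathsf{refl}\ }\mathsf{Id}_\Gamma(E)\xrightarrow{(\mathsf{ev}_0,\mathsf{ev}_1)}E\times_\Gamma E.$$
For $u,v\colon X\to E$ over $\Gamma$, a *homotopy* from $u$ to $v$ is a lift of $(u,v)$ to $\mathsf{Id}_\Gamma(E)$.

An *$\mathsf{Id}$-type structure* has, in addition, uniform lifts over $\mathcal U$ for $\mathsf{refl}\colon\widetilde{\mathcal U}\to\mathsf{Id}_{\mathcal U}(\widetilde{\mathcal U})$. All the maps $\mathsf{refl}$ are then anodyne.

A *model* is a category with a universal map carrying $\mathsf{Unit}$-, $\Sigma$-, $\Pi$- and $\mathsf{Id}$-type structures.

### 1.3 The Pointed Axioms

**Construction 1.5.** Let $\pi^{\mathrm s}$ be an internal universe of a model, with a pre-$\mathsf{Id}$-type structure of its own. A *homotopy isomorphism* over $\Gamma$ consists of

- maps $A,B\colon\Gamma\to\mathcal U^{\mathrm s}$;
- maps $f\colon\Gamma.A\to\Gamma.B$ and $g,g'\colon\Gamma.B\to\Gamma.A$ over $\Gamma$;
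- homotopies $\alpha$ from $fg$ to $\mathrm{id}$ and $\beta$ from $g'f$ to $\mathrm{id}$, for the structure on $\pi^{\mathrm s}$.

These data are represented by an object $\mathsf{HIso}(\pi^{\mathrm s})$. To build it, start from $\mathcal U^{\mathrm s}\times\mathcal U^{\mathrm s}$ and adjoin $f,g,g',\alpha,\beta$ in turn. If $\Gamma$ is the object built so far, the next datum is a section of a fibration over $\Gamma.A$ or $\Gamma.B$. It is therefore classified by the pushforward of that fibration to $\Gamma$.

In particular, $(\mathsf{src},\mathsf{tgt})\colon\mathsf{HIso}(\pi^{\mathrm s})\to\mathcal U^{\mathrm s}\times\mathcal U^{\mathrm s}$ is a fibration, and hence so is $\mathsf{src}$. The tuple $(A,A,\mathrm{id},\mathrm{id},\mathrm{id},\mathsf{refl},\mathsf{refl})$ defines a section $\mathsf{trv}$ of $\mathsf{src}$.

**Definition 1.6.** The internal universe $\pi^{\mathrm s}$ is *pointed univalent* if $\mathsf{trv}$ has uniform lifts over $1$. A model has *pointed function extensionality* if
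$$\mathbf P_\pi(\mathsf{refl})\colon\mathbf P_\pi(\widetilde{\mathcal U})\to\mathbf P_\pi(\mathsf{Id}_{\mathcal U}(\widetilde{\mathcal U}))$$
has uniform lifts over $\mathcal U$. In both cases the lifts are against $\pi$.

The definition in [KL25a] also asks that $(\mathsf{src},\mathsf{tgt})$ be a fibration, which we have just seen to be automatic.

## 2. Singletons

Throughout this section we work in a fixed model.

**Definition 2.1.** A *pointed fibration* $(E,e)$ over $\Gamma$ is a fibration $E\to\Gamma$ with a section $e$. It is a *singleton* if $e$ is anodyne.

For example, $\mathsf{ev}_0\colon\mathsf{Id}_\Gamma(E)\to E$, pointed by $\mathsf{refl}$, is a singleton over $E$.

### 2.1 Closure Properties

**Lemma 2.2.** *Anodyne maps are closed under composition, retracts, and pullback along fibrations.*

*Proof.* The first two claims hold for any class defined by a left lifting property. Let $X\to Y$ be anodyne, and let $p\colon Y'\to Y$ and $F\to Y'$ be fibrations. A map $p^*X\to F$ over $Y'$ transposes to a map $X\to p_*F$ over $Y$. Extend this to a section of the fibration $p_*F$ and transpose back. ∎

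A *contraction* of a named fibration $p\colon E\to\Gamma$ with section $e$ is a homotopy $h$ from $ep$ to $\mathrm{id}_E$ such that $he=\mathsf{refl}\circ e$.

**Lemma 2.3.** *A named pointed fibration is a singleton if and only if it has a contraction. Hence singletons are stable under arbitrary base change.*

*Proof.* If $e$ is anodyne, lifting it against $\mathsf{Id}_\Gamma(E)\to E\times_\Gamma E$ gives a contraction.

Conversely, let $h$ be a contraction. Let $q\colon F\to E$ be a fibration, and let $x\colon\Gamma\to F$ satisfy $qx=e$. Form $F'=F\times_E\mathsf{Id}_\Gamma(E)$ using $\mathsf{ev}_0$. The map $i=(\mathrm{id},\mathsf{refl}\circ q)\colon F\to F'$ is a pullback of $\mathsf{refl}$ along a fibration, so it is anodyne. Lifting it against $q$ gives $t\colon F'\to F$ lying over $\mathsf{ev}_1$, with $ti=\mathrm{id}$. Then $t\circ(xp,h)$ is a section of $q$, and its composite with $e$ is $tix=x$.

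The last claim follows because contractions pull back to contractions. ∎

The next lemma is a strict version of the fact that a sum over a contractible type is equivalent to its fibre over the centre.

**Lemma 2.4.** *Let $(E,e)$ be a singleton over $\Gamma$, let $F\to E$ be a fibration, and let $x\colon\Gamma\to F$ lie over $e$. Write $x'$ for the induced section of $e^*F$. Then $(F,x)$ is a singleton over $\Gamma$ if and only if $(e^*F,x')$ is.*

*Proof.* The projection $j\colon e^*F\to F$ is anodyne by Lemma 2.2, and $x=jx'$. So $x$ is anodyne if $x'$ is. Conversely, lifting $j$ against $e^*F\to\Gamma$ gives a retraction of $j$, which exhibits $x'$ as a retract of $x$. ∎

### 2.2 The Pointed Axioms via Singletons

We can now dispose of uniformity.

**Corollary 2.5.** *Let $(E,e)$ be a pointed fibration over $\Gamma$, and let $\Gamma\to B$ be any map. Then $e$ has uniform lifts over $B$ if and only if $(E,e)$ is a singleton.*

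*Proof.* Uniform lifts make $e$ anodyne, by taking $B'=B$. Conversely, the point of a singleton has uniform lifts over $\Gamma$ by Lemmas 2.3 and 1.3. These give uniform lifts over $B$, since base change along $B'\to B$ is base change along $B'\times_B\Gamma\to\Gamma$. ∎

**Proposition 2.6.**

1. *An internal universe with a pre-$\mathsf{Id}$-type structure is pointed univalent if and only if $\mathsf{src}\colon\mathsf{HIso}(\pi^{\mathrm s})\to\mathcal U^{\mathrm s}$, pointed by $\mathsf{trv}$, is a singleton.*
2. *Pointed function extensionality holds if and only if pushforward along every fibration preserves singletons.*

*Proof.* Part 1 is an instance of Corollary 2.5.

For part 2, a map $\Gamma\to\mathbf P_\pi(\widetilde{\mathcal U})$ classifies named fibrations $q\colon\Delta\to\Gamma$ and $E\to\Delta$, together with a section $e$ of $E$. Let $S_e$ be the base change along $e$ of the singleton $\mathsf{ev}_0\colon\mathsf{Id}_\Delta(E)\to E$. It is a singleton over $\Delta$.

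By the universal property of $\mathbf P_\pi$, the base change to $\Gamma$ of $\mathbf P_\pi(\mathsf{ev}_0)$, pointed by $\mathbf P_\pi(\mathsf{refl})$, is $q_*S_e$. Taking the identity as classifying map shows that $\mathbf P_\pi(\mathsf{ev}_0)$ is itself a pointed fibration of this form. By Corollary 2.5 and Lemma 2.3, pointed function extensionality therefore says exactly that every $q_*S_e$ is a singleton.

This proves the "if" direction. Conversely, let $(E,e)$ be a singleton over $\Delta$. A contraction is a pointed map $E\to S_e$ with pointed retraction $\mathsf{ev}_1$. So $q_*E$ is a pointed retract of the singleton $q_*S_e$, and is a singleton by Lemma 2.2. ∎

## 3. Artin–Wraith Gluing

Fix models $(\mathbb C_0,\pi_0)$ and $(\mathbb C_1,\pi_1)$ and a functor $M\colon\mathbb C_0\to\mathbb C_1$.

**Assumption 3.1.** The functor $M$ preserves finite limits, fibrations and singletons.

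This follows from the standing assumption of [KL25a, §5]. There $M$ preserves finite limits and fibrations, and acts on uniform lifts for maps between fibrations over a common base. By Corollary 2.5, such a functor preserves singletons.

An object $X$ of the *gluing category* $\mathsf{Gl}(M)$ consists of $X_0\in\mathbb C_0$, $X_1\in\mathbb C_1$ and a map $X_1\to MX_0$. A morphism is a pair of maps forming a commutative square. Finite limits are computed componentwise.

**Definition 3.2.** The *relative matching object* of a map $E\to\Gamma$ in $\mathsf{Gl}(M)$ is
$$\widehat E=\Gamma_1\times_{M\Gamma_0}ME_0.$$
The map is a *Reedy fibration* if $E_0\to\Gamma_0$ and $E_1\to\widehat E$ are fibrations.

Reedy fibrations are stable under base change. For a Reedy fibration, $\widehat E\to\Gamma_1$ is a fibration by Assumption 3.1, and hence so is $E_1\to\Gamma_1$.

An object over $\Gamma$ is specified by giving first $E_0\to\Gamma_0$ and then $E_1\to\widehat E$. Maps have a similar description. For $X$ over $\Gamma$, a map $u_0\colon X_0\to E_0$ over $\Gamma_0$ induces a map $\widehat u\colon X_1\to\widehat E$, and
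$$\{\text{maps }X\to E\text{ over }\Gamma\text{ with 0-component }u_0\}\;\cong\;\{\text{lifts of }\widehat u\text{ to }E_1\}.\tag{1}$$

### 3.1 Unit-, Σ- and Π-types

**Lemma 3.3.** *Reedy fibrations include the identities, compose, are exponentiable, and are closed under pushforward along Reedy fibrations. The projection to $\mathbb C_0$ preserves pushforwards along Reedy fibrations.*

*Proof.* The claim about identities is clear. For Reedy fibrations $F\to E\to\Gamma$, form $\widehat E$ and $\widehat F$ over $\Gamma$. Then $F_1\to\widehat F$ factors as
$$F_1\to E_1\times_{ME_0}MF_0\cong E_1\times_{\widehat E}\widehat F\to\widehat F,$$
and both maps are fibrations. So the composite is a Reedy fibration.

Now let $q\colon\Delta\to\Gamma$ be a Reedy fibration and $E\to\Delta$ any map. Put $F_0=(q_0)_*E_0$. Since $q_1^*\widehat F\cong\Delta_1\times_{M\Delta_0}M(q_0^*F_0)$, the counit $q_0^*F_0\to E_0$ induces a map $\varepsilon\colon q_1^*\widehat F\to\widehat E$. Define $F_1\to\widehat F$ to be the pushforward of $\varepsilon^*E_1$ along the fibration $q_1^*\widehat F\to\widehat F$.

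Take $X$ over $\Gamma$ and a map $u_0\colon X_0\to F_0$ over $\Gamma_0$, with transpose $v_0\colon q_0^*X_0\to E_0$. Then $\widehat v=\varepsilon\circ q_1^*\widehat u$. Hence lifts of $\widehat u$ to $F_1$ correspond naturally to lifts of $\widehat v$ to $E_1$. By (1), $F$ is the pushforward $q_*E$. By construction it is a Reedy fibration whenever $E\to\Delta$ is. ∎

### 3.2 Universal Reedy Fibrations

**Construction 3.4.** Let $\mathcal V$ be the object $\mathbf P_{M\pi_0}(\mathcal U_1)\to M\mathcal U_0$ of $\mathsf{Gl}(M)$. A map $A\colon\Gamma\to\mathcal V$ is a pair
$$A_0\colon\Gamma_0\to\mathcal U_0,\qquad A_1\colon\widehat E\to\mathcal U_1,\qquad\text{where }E_0=\Gamma_0.A_0.$$
Setting $E_1=\widehat E.A_1$ gives a Reedy fibration $E\to\Gamma$. This assignment commutes with base change, and every Reedy fibration arises from it up to isomorphism.

Let $\tau\colon\widetilde{\mathcal V}\to\mathcal V$ be the Reedy fibration assigned to $\mathrm{id}_{\mathcal V}$. By Lemma 3.3, it is a universal map with $\mathsf{Unit}$-, $\Sigma$- and $\Pi$-type structures. Its fibrations are the Reedy fibrations, and a name for $E\to\Gamma$ is a pair of names for $E_0\to\Gamma_0$ and $E_1\to\widehat E$.

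Given internal universes $\pi_0^{\mathrm s}$ and $\pi_1^{\mathrm s}$, the map $M\pi_0^{\mathrm s}$ is a fibration and so is exponentiable. The same construction gives a Reedy fibration $\tau^{\mathrm s}\colon\widetilde{\mathcal V}^{\mathrm s}\to\mathcal V^{\mathrm s}$. Its pullbacks are the maps for which $E_0\to\Gamma_0$ and $E_1\to\widehat E$ are small. The map $\mathbf P_{M\pi_0^{\mathrm s}}(\mathcal U_1^{\mathrm s})\to M\mathcal U_0^{\mathrm s}$ is a pushforward of a fibration along a fibration. So $\mathcal V^{\mathrm s}\to1$ is a Reedy fibration, and $\tau^{\mathrm s}$ is an internal universe.

### 3.3 Recognising Singletons

**Lemma 3.5.** *A map $i\colon X\to Y$ in $\mathsf{Gl}(M)$ is anodyne if and only if $i_0$ and $i_1$ are.*

*Proof.* The two projections have right adjoints, given by $W\mapsto(\mathrm{id}\colon MW\to MW)$ and $Z\mapsto(Z\to M1)$. Both send fibrations to Reedy fibrations, so the projections preserve anodyne maps.

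Conversely, let $F\to Y$ be a Reedy fibration and $x\colon X\to F$ a map over $Y$. Extend $x_0$ along $i_0$ to a section $u_0$ of $F_0$. Lifting $i_1$ against $F_1\to\widehat F$ then gives a lift of $\widehat u$ extending $x_1$. By (1), this is the required section. ∎

**Definition 3.6.** The *fibre* of a pointed Reedy fibration $(E,e)$ over $\Gamma$ is the fibration
$$\Phi(E)=\widehat e^{\,*}E_1\to\Gamma_1,$$
pointed by the section induced by $e_1$.

For $Z\to\Gamma_1$, write $\Gamma|Z$ for the object $Z\to\Gamma_1\to M\Gamma_0$ of $\mathsf{Gl}(M)$, which lies over $\Gamma$. By (1), there is a natural bijection
$$\{\text{maps }Z\to\Phi(E)\text{ over }\Gamma_1\}\;\cong\;\{\text{maps }\Gamma|Z\to E\text{ over }\Gamma\text{ with 0-component }e_0\}.\tag{2}$$
The base point of $\Phi(E)$ corresponds to the restriction of $e$. We will compute fibres from (2), which is why no adjoint to $M$ is needed.

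**Proposition 3.7.** *A pointed Reedy fibration $(E,e)$ is a singleton if and only if $(E_0,e_0)$ and $\Phi(E)$ are singletons.*

*Proof.* By Lemma 3.5, $e$ is anodyne exactly when $e_0$ and $e_1$ are. Suppose that $e_0$ is anodyne. Then $(\widehat E,\widehat e)$ is a singleton, being a base change of $(ME_0,Me_0)$. By Lemma 2.4 applied to $E_1\to\widehat E$, the map $e_1$ is anodyne exactly when $\Phi(E)$ is a singleton. ∎

### 3.4 Id-types

Let $E\to\Gamma$ be a named Reedy fibration. Put $P_0=\mathsf{Id}_{\Gamma_0}(E_0)$ and $\widehat P=\Gamma_1\times_{M\Gamma_0}MP_0$. Let $r\colon\widehat E\to\widehat P$ be induced by $M\mathsf{refl}$, and set
$$K=E_1\times_{\widehat E}E_1,\qquad L=(E_1\times_{\Gamma_1}E_1)\times_{\widehat E\times_{\Gamma_1}\widehat E}\widehat P.$$
Thus $L$ is the relative matching object of $P_0$ over $E\times_\Gamma E$. The projection $L\to\widehat P$ is a fibration. Since $r$ lies over the diagonal of $\widehat E$, its pullback along this fibration is a map $j\colon K\to L$.

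**Definition 3.8.** Take $E\to\Gamma$ to be $\tau$. A pre-$\mathsf{Id}$-type structure $E\to P\to E\times_\Gamma E$ is *glued* if its 0-component is the given factorisation through $P_0$, and there is a pullback square
$$\begin{array}{ccc}\mathsf{Id}_{\widehat E}(E_1)&\xrightarrow{\ k\ }&P_1\\ \downarrow&&\downarrow\\ K&\xrightarrow{\ j\ }&L\end{array}\tag{3}$$
such that the 1-component of $E\to P$ is $k\circ\mathsf{refl}$. Glued structures on $\tau^{\mathrm s}$ are defined in the same way from pre-$\mathsf{Id}$-type structures on $\pi_0^{\mathrm s}$ and $\pi_1^{\mathrm s}$.

By base change, a glued structure has this description for every named fibration, naturally in the base.

**Theorem 3.9.** *The map $\tau$ has a glued pre-$\mathsf{Id}$-type structure, and every such structure extends to an $\mathsf{Id}$-type structure. Hence $(\mathsf{Gl}(M),\tau)$ is a model.*

*Proof.* For any named Reedy fibration, $(\widehat P,r)$ is the base change along $\widehat E\to ME_0$ of the singleton $M\mathsf{ev}_0\colon MP_0\to ME_0$. So $r$ is anodyne, and by Lemma 2.2 so is $j$.

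Lifting $j$ against the fibration $K\to\Gamma_1$ gives a retraction $\rho\colon L\to K$. Do this for $\tau$, and put
$$P_1=\rho^*\mathsf{Id}_{\widehat E}(E_1).$$
This defines a Reedy fibration $P\to E\times_\Gamma E$, and $\rho j=\mathrm{id}$ gives the square (3). By (1), the pair $(\mathsf{refl},k\circ\mathsf{refl})$ is a map $E\to P$ over the diagonal. So glued structures exist.

For any glued structure and any named Reedy fibration, $k$ is a pullback of $j$ along a fibration, so it is anodyne. Both components of $E\to P$ are therefore anodyne. Lemmas 3.5 and 1.3 now provide the uniform lifts. ∎

In choosing a name or a lift above, we could prescribe its 0-component. All four type structures can therefore be chosen to project to the given ones in $\mathbb C_0$.

### 3.5 Pointed Function Extensionality

**Theorem 3.10.** *If $\mathbb C_0$ and $\mathbb C_1$ have pointed function extensionality, then so does $\mathsf{Gl}(M)$, for any $\mathsf{Id}$-type structure on $\tau$.*

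*Proof.* We use Proposition 2.6(2). Let $q\colon\Delta\to\Gamma$ be a Reedy fibration and $(E,e)$ a singleton over $\Delta$. By Proposition 3.7, $E_0$ and $\Phi(E)$ are singletons.

For $Z\to\Gamma_1$ we have $q^*(\Gamma|Z)\cong\Delta|q_1^*Z$. So maps $\Gamma|Z\to q_*E$ whose 0-component is the base point transpose to maps $\Delta|q_1^*Z\to E$ with 0-component $e_0$. By Lemma 3.3 and (2), there are pointed isomorphisms
$$(q_*E)_0\cong(q_0)_*E_0,\qquad\Phi(q_*E)\cong(q_1)_*\Phi(E).\tag{4}$$
Both right-hand sides are singletons by hypothesis. Hence $q_*E$ is a singleton by Proposition 3.7. ∎

### 3.6 Pointed Univalence

**Theorem 3.11.** *Let $\pi_0^{\mathrm s}$ and $\pi_1^{\mathrm s}$ be pointed univalent internal universes, and suppose that $\mathbb C_1$ has pointed function extensionality. Then $\tau^{\mathrm s}$ is pointed univalent for every glued pre-$\mathsf{Id}$-type structure.*

*Proof.* Write $E\to\Gamma$ for $\tau^{\mathrm s}$, write $A=(A_0,A_1)$ for its generic name, and let $q$ be the fibration $\widehat E\to\Gamma_1$. Regard each $\mathsf{HIso}$ as a pointed fibration by means of $\mathsf{src}$ and $\mathsf{trv}$, and put $H=\mathsf{HIso}(\tau^{\mathrm s})$. By Propositions 2.6(1) and 3.7, it suffices to show that $H_0$ and $\Phi(H)$ are singletons.

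The projection to $\mathbb C_0$ preserves the universe, its pre-$\mathsf{Id}$-type structure, and the pullbacks and pushforwards in Construction 1.5. So $H_0\cong\mathsf{HIso}(\pi_0^{\mathrm s})$, and the 0-component of a map into $H$ classifies the 0-component of the corresponding homotopy isomorphism. In particular $H_0$ is a singleton.

For the fibre, we claim that there is a pointed isomorphism
$$\Phi(H)\cong q_*A_1^*\,\mathsf{HIso}(\pi_1^{\mathrm s}).\tag{5}$$
By (2), a map $Z\to\Phi(H)$ over $\Gamma_1$ is a homotopy isomorphism $(A,B,f,g,g',\alpha,\beta)$ over $\Gamma|Z$ whose source is the restriction of $A$ and whose 0-component is trivial. The relative matching object of $A$ over $\Gamma|Z$ is $q^*Z$. The remaining data are as follows.

- Since $B_0=A_0$, the name $B$ amounts to a map $B_1\colon q^*Z\to\mathcal U_1^{\mathrm s}$, by Construction 3.4.
- Since $f_0,g_0,g_0'$ are identities, (1) identifies $f,g,g'$ with maps $f_1,g_1,g_1'$ over $q^*Z$ between the fibrations named by $A_1$ and $B_1$.
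- Since $\alpha_0=\mathsf{refl}$, (1) identifies $\alpha$ with a lift of $j\circ(f_1g_1,\mathrm{id})$ to $P_1$, where $j$ and $P_1$ are formed for $B$. By the pullback (3), this is a homotopy from $f_1g_1$ to $\mathrm{id}$ over $q^*Z$. Likewise, $\beta$ amounts to a homotopy from $g_1'f_1$ to $\mathrm{id}$ over $q^*Z$.

Together these form exactly a homotopy isomorphism over $q^*Z$ whose source is the restriction of $A_1$. That is, they form a map $q^*Z\to A_1^*\mathsf{HIso}(\pi_1^{\mathrm s})$ over $\widehat E$. The correspondence is natural in $Z$. It matches the trivial homotopy isomorphisms, by the condition on $\mathsf{refl}$ in Definition 3.8. This proves (5).

The right-hand side of (5) is a singleton, by pointed univalence of $\pi_1^{\mathrm s}$, Lemma 2.3 and Proposition 2.6(2). ∎

**Remark 3.12.** The identity types constructed in [KL25a, §5.5] are glued. They come from the retraction $\rho(x,y,p)=(\mathsf{transport}_p(x),y)$. Theorem 3.11 therefore contains the gluing theorem of [KL25a, §5.7], without its left adjoint.

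To put type formers on $\tau^{\mathrm s}$, Kapulkin and Li repeat their ambient constructions for the internal universes, thereby reading the assumption on $M$ at that level too. With the same reading, Theorem 3.9 applied to $(\mathbb C_0,\pi_0^{\mathrm s})$ and $(\mathbb C_1,\pi_1^{\mathrm s})$ gives $\tau^{\mathrm s}$ all four type structures, with glued identity types. Theorem 3.11 itself uses only the ambient assumption. In the next section we verify the assumption at both levels.

## 4. Inverse Diagrams

Let $(\mathbb C,\pi)$ be a model and $\mathcal I$ a finite inverse category. Thus the objects of $\mathcal I$ have degrees in $\mathbb N$, and non-identity arrows strictly lower the degree.

**Definition 4.1.** The *matching object* $M_iX$ of a diagram $X$ is the limit of the objects $X_j$ over the category of non-identity arrows $i\to j$. For a map of diagrams $E\to\Gamma$, put
$$\widehat E_i=\Gamma_i\times_{M_i\Gamma}M_iE.$$
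The map is a *Reedy fibration* if each $E_i\to\widehat E_i$ is a fibration. A section $e$ then induces maps $\widehat e_i\colon\Gamma_i\to\widehat E_i$ and pointed fibrations $\Phi_i(E)=\widehat e_i^{\,*}E_i$ over $\Gamma_i$.

The following lemma will give Assumption 3.1 for the matching functors.

**Lemma 4.2.** *Let $i\in\mathcal I$, and let $E\to\Gamma$ be a Reedy fibration of diagrams on the objects of degree less than $\deg i$. Then $M_iE\to M_i\Gamma$ is a fibration. If $e$ is a section for which every $\Phi_j(E)$ is a singleton, then $(M_iE,M_ie)$ is a singleton.*

*Proof.* Let $R$ be a set of non-identity arrows out of $i$ that is closed under postcomposition. Write $X_R$ for the limit of the objects $X_j$ over the arrows $i\to j$ in $R$. We prove both claims for $E_R\to\Gamma_R$ by induction on $|R|$. The largest $R$ gives the lemma, and $R=\varnothing$ gives the identity of $1$.

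Choose $w\colon i\to j$ in $R$ with $\deg j$ maximal. Then $R'=R\setminus\{w\}$ is closed under postcomposition. A cone on $R$ is a cone on $R'$ together with a compatible leg at $w$, so
$$X_R\cong X_{R'}\times_{M_jX}X_j,$$
naturally in $X$. Put
$$D=\Gamma_R\times_{\Gamma_{R'}}E_{R'}\cong E_{R'}\times_{M_jE}\widehat E_j.$$
In the factorisation $E_R\to D\to\Gamma_R$, the first map is a base change of $E_j\to\widehat E_j$, and the second is a base change of $E_{R'}\to\Gamma_{R'}$. So both are fibrations.

Given $e$ as in the statement, $D$ is a singleton over $\Gamma_R$ by induction and Lemma 2.3. The pullback of $E_R\to D$ along the point of $D$ is the base change of $\Phi_j(E)$ along $\Gamma_R\to\Gamma_j$, which is also a singleton. Lemma 2.4 completes the induction. ∎

**Theorem 4.3.** *Let $(\mathbb C,\pi)$ be a model with an internal universe $\pi^{\mathrm s}$ that also has $\mathsf{Unit}$-, $\Sigma$-, $\Pi$- and $\mathsf{Id}$-type structures. For every finite inverse category $\mathcal I$, the category $\mathbb C^{\mathcal I}$ has a universal map $\pi^{\mathcal I}$ with an internal universe $(\pi^{\mathrm s})^{\mathcal I}$ such that:*

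1. *their fibrations are the Reedy fibrations for $\pi$ and for $\pi^{\mathrm s}$, respectively;*
2. *both have $\mathsf{Unit}$-, $\Sigma$-, $\Pi$- and $\mathsf{Id}$-type structures;*
3. *if $\pi$ has pointed function extensionality, then so does $\pi^{\mathcal I}$;*
4. *if, moreover, $\pi^{\mathrm s}$ is pointed univalent, then so is $(\pi^{\mathrm s})^{\mathcal I}$.*

*The identity types may be any obtained by gluing degree by degree, in particular those of [KL25a, §6].*

*Proof.* We argue by induction on the number of objects of $\mathcal I$. Along with the theorem we prove the following statement, for each of the models $(\mathbb C,\pi)$ and $(\mathbb C,\pi^{\mathrm s})$.

$(\ast)$ *If $(E,e)$ is a singleton in $\mathbb C^{\mathcal I}$, then every $\Phi_i(E)$ is a singleton.*

If $\mathcal I$ is empty, then $\mathbb C^{\mathcal I}$ is the terminal category and all claims are trivial. Otherwise, let $S$ be the set of objects of maximal degree, and let $\mathcal J$ be the full subcategory on the remaining objects. The power $\mathbb C^S$ inherits all the structure and axioms of $\mathbb C$ componentwise.

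No non-identity arrow ends in $S$. A diagram on $\mathcal I$ is therefore a diagram $X$ on $\mathcal J$ together with an object $X_i$ and a map $X_i\to M_iX$ for each $i\in S$. In other words,
$$\mathbb C^{\mathcal I}\cong\mathsf{Gl}(M),\qquad M=(M_i)_{i\in S}\colon\mathbb C^{\mathcal J}\to\mathbb C^S.$$
By part 1 for $\mathcal J$, the two notions of Reedy fibration agree under this isomorphism.

The functor $M$ preserves finite limits. By Lemma 4.2 and $(\ast)$ for $\mathcal J$, it preserves fibrations and singletons, both for $\pi$ and for $\pi^{\mathrm s}$. So Assumption 3.1 holds at both levels.

Construction 3.4 and Theorem 3.9, applied at both levels, now give parts 1 and 2. Theorem 3.10 gives part 3, and Theorem 3.11 gives part 4.

Finally, let $(E,e)$ be a singleton in $\mathbb C^{\mathcal I}$. By Proposition 3.7, its restriction to $\mathcal J$ and its fibre $(\Phi_i(E))_{i\in S}$ are singletons. Together with $(\ast)$ for $\mathcal J$, this proves $(\ast)$ for $\mathcal I$. ∎
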